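# A short proof of the Li–Zhu theorem on negative admissible curvature with prescribed boundary mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Li and H. Zhu solved the fully nonlinear Yamabe problem of negative type for the modified Schouten tensor $A^t$, $t<1$, on compact manifolds with arbitrary smooth boundary. We give a short proof of their theorem in full. A single rescaling argument leads from a bound on the solution directly to a $C^{2,\alpha}$ bound. It replaces all the gradient and Hessian estimates, in the interior and at the boundary.

## 1. Introduction

Let $(M^n,g)$, $n\ge3$, be a compact smooth Riemannian manifold with boundary. Let $\nu$ be the outer unit normal and $h_g$ the mean curvature of $\partial M$, taken as the average of the principal curvatures. Put
$$A^t_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{tR_g}{2(n-1)}\,g\Big),$$
and write $\lambda_g$ for eigenvalues with respect to $g$.

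Let $\Gamma\subset\mathbb R^n$ be an open convex symmetric cone with vertex $0$ that contains the positive cone and is contained in $\{\sum\lambda_i>0\}$. Let $0<\alpha_0<1$, and let $f\in C^{2,\alpha_0}_{\rm loc}(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric, concave and homogeneous of degree one. Assume that $f=0$ on $\partial\Gamma$ and that $\partial f/\partial\lambda_i>0$ in $\Gamma$ for all $i$.

**Theorem** (Li–Zhu [LZ, Theorem 1.2]). *Let $t<1$, and assume $-\lambda_g(A^t_g)\in\Gamma$ on $M$ and $h_g\le0$ on $\partial M$. For every $0<\phi\in C^{2,\alpha_0}(M)$ and $0\ge\psi\in C^{3,\alpha_0}(\partial M)$ there is a unique $v\in C^2(M)$ such that $\tilde g=e^{2v}g$ satisfies*
$$f(-\lambda_{\tilde g}(A^t_{\tilde g}))=\phi,\quad -\lambda_{\tilde g}(A^t_{\tilde g})\in\Gamma\ \text{ on }M,\qquad h_{\tilde g}=\psi\ \text{ on }\partial M .$$
*Moreover $\|v\|_{C^{4,\alpha_0}(M)}\le C$. The constant depends only on $(M,g)$, $t$, $(f,\Gamma)$, $\alpha_0$, and upper bounds for $\|\phi\|_{C^{2,\alpha_0}}$, $1/\min\phi$ and $\|\psi\|_{C^{3,\alpha_0}}$.*

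Li and Zhu list two further conditions on $f$, which we do not need to assume. Their Theorem 1.1 is the case of constant data. Their Theorem 1.3 is an application, which we do not revisit.

### Previous work

Gursky and Viaclovsky [GV] treated $f=\sigma_k^{1/k}$ on closed manifolds. The proof in [LZ] establishes a $C^0$ bound, and then uses auxiliary functions and barriers to bound, in turn:

- the gradient near the boundary, and then globally;
- the tangential second derivatives;
- the double normal derivative;
- the full Hessian.

It then quotes the boundary $C^{2,\alpha}$ estimate of Lieberman and Trudinger [LT] and Cherrier's solution of the scalar curvature problem [Ch].

Later papers on related boundary problems include Sheng and Yuan [SY], for totally geodesic boundary, and Chen and Wei [CW], for $\sigma_2$ in the positive cone with general boundary. The latter again proceeds through the double normal derivative. There is also a substantial general theory of uniformly elliptic oblique problems in Euclidean domains [LT, MS, LZh]. I know of no earlier short proof of the theorem above.

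### What is new

The contribution is the proof. Its core is Proposition 3, which bounds $\|v\|_{C^{2,\alpha}}$ in terms of $\|v\|_{C^0}$. We rescale once, at a scale on which the Hölder seminorm of the Hessian is nearly attained. There are two possible limits, and each is excluded by a Liouville theorem with a proof of a few lines.

This argument uses no auxiliary functions and no third or fourth derivatives of $v$. The second fundamental form of the boundary, which is the main obstacle in [LZ], disappears under the rescaling. We use neither [Ch] nor any result on nonlinear Neumann or oblique problems.

Beyond classical linear theory, we quote two standard estimates for flat model problems, (EK) and (K) below. Both also underlie the estimate from [LT] that the original proof quotes. We use them only in the form that turns a given bound on a derivative into a Hölder bound, so neither supplies a gradient or Hessian estimate.

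The individual devices have precedents:

- Rescaling a Hölder seminorm is Simon's method for the linear Schauder estimates [Si].
- Y. Y. Li [Li] and X.-J. Wang [W] obtained gradient bounds in conformal geometry from Liouville theorems.
- Uniform ellipticity for $t<1$ is well known; see [GV, Y].
- The translation argument in Lemma 1 comes from the sliding method; see for example [BCN].
- Krylov's estimate is applied to the normal derivative in [LT, MS], as it is in Lemma 2.

## 2. The equation and the tools

Let $\mathcal S$ be the space of symmetric $n\times n$ matrices, with $A\cdot B=\operatorname{tr}AB$. Put $\mathcal C=\{A\in\mathcal S:\lambda(A)\in\Gamma\}$ and $F(A)=f(\lambda(A))$. It is standard that $\mathcal C$ is an open convex cone on which $F$ is positive and concave, with $DF$ positive definite [CNS]. Also $F\in C^{2,\alpha_0}_{\rm loc}(\mathcal C)$ [B].

Concavity and homogeneity give
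$$F(A)\le DF(B)\cdot A\quad\text{for }A,B\in\mathcal C,\qquad\text{with equality if }A=B. \tag{1}$$
In particular $\operatorname{tr}DF(B)\ge F(I)>0$, and $F(A)\le F(B)$ whenever $A\le B$.

Set $\tau=\frac{1-t}{n-2}>0$ and
$$Q(X,\xi)=X+\tau(\operatorname{tr}X)I+\tfrac{2-t}{2}|\xi|^2I-\xi\otimes\xi .$$
In a $g$-orthonormal frame, let $W[v]=Q(\nabla^2v,\nabla v)-A^t_g$. The conformal transformation laws are $-A^t_{\tilde g}=W[v]$ and $h_{\tilde g}=e^{-v}(h_g+v_\nu)$. The problem is therefore
$$F(W[v])=\phi e^{2v},\quad W[v]\in\mathcal C\ \text{ on }M,\qquad v_\nu+h_g=\psi e^v\ \text{ on }\partial M. \tag{2}$$

To pass to limits without leaving the domain of the operator, we use the classical Bellman form
$$G(A,p)=\inf_{B\in\mathcal C}\frac{DF(B)\cdot A-p}{\operatorname{tr}DF(B)},\qquad (A,p)\in\mathcal S\times\mathbb R .$$
This is an infimum of linear functions with bounded coefficients, so it is concave and globally Lipschitz. It is invariant under orthogonal conjugation of $A$. By (1),
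$$G(A,F(A))=0\qquad\text{for }A\in\mathcal C. \tag{3}$$

Let $\mathcal M^-(X)$ and $\mathcal M^+(X)$ be the minimum and maximum of $a\cdot X$ over $\tau I\le a\le(1+\tau)I$. Call $H:\mathcal S\to\mathbb R$ *elliptic* if
$$\mathcal M^-(X-Y)\le H(X)-H(Y)\le\mathcal M^+(X-Y)\qquad\text{for all }X,Y.$$
Equivalently, $H(X)-H(Y)=a\cdot(X-Y)$ for some $a=a(X,Y)$ in that range. For all fixed $\xi,Z,p$,
$$X\mapsto G(Q(X,\xi)+Z,\,p)\quad\text{is concave and elliptic}, \tag{4}$$
because it is an infimum of affine functions with gradients $DF(B)/\operatorname{tr}DF(B)+\tau I$. This is where $t<1$ is used.

Write $\mathbb R^n_+=\{y_n\ge0\}$, let $B_R$ be the closed ball of radius $R$ about $0$, and put $B_R^+=B_R\cap\mathbb R^n_+$. There are $\beta\in(0,1)$ and $C$, depending only on $n$ and $\tau$, for which the following hold.

**(EK)** *The interior Evans–Krylov estimate* [CC, Chapter 6]. If $H$ is concave and elliptic and $w\in C^2(B_R)$ solves $H(D^2w)=0$, then
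$$[D^2w]_{\beta;B_{R/2}}\le CR^{-\beta}\sup_{B_R}|D^2w| .$$

**(K)** *Krylov's boundary estimate* ([GT, Theorem 9.31]; in this form, [SS, Lemma 3.1]). Suppose $q\in C^1(B_R^+)$ vanishes on $\{y_n=0\}$ and satisfies $\mathcal M^-(D^2q)\le0\le\mathcal M^+(D^2q)$ in the interior, in the viscosity sense. Then
$$|q(y)-\partial_nq(0)\,y_n|\le CR^{-\beta}|y|^{1+\beta}\sup_{B_R^+}|Dq|\qquad\text{on }B_R^+ .$$

The only fact we need about viscosity inequalities is that they hold for locally uniform limits of functions that satisfy them classically [CC, Proposition 2.9].

From linear theory we use Hopf's strong maximum principle [GT, Theorem 3.5]. We also use the Schauder estimates and the Fredholm alternative for linear elliptic equations with Hölder coefficients and Neumann or Robin boundary conditions [GT, Chapter 6].

Fix $0<\alpha<\min(\beta,\alpha_0)$ from now on.

## 3. Two Liouville lemmas

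In this section $\Omega$ is $\mathbb R^n$ or $\mathbb R^n_+$. In the second case, a *solution* is also required to have zero normal derivative on $\{y_n=0\}$.

**Lemma 1.** *Every solution of $G(Q(D^2u,Du),0)=0$ on $\Omega$ with $\|u\|_{C^{2,\alpha}(\Omega)}<\infty$ is constant.*

*Proof.* If $\Omega=\mathbb R^n_+$, extend $u$ evenly. The derivatives $\partial_nu$ and $\partial_i\partial_nu$, $i<n$, vanish on $\{y_n=0\}$, so the extension has finite $C^{2,\alpha}$ norm. It solves the equation by orthogonal invariance. We may thus assume $\Omega=\mathbb R^n$.

Fix $e\in\mathbb R^n$ and let $m=\sup_y\,(u(y+e)-u(y))$. Translate $u$ along a maximizing sequence. A subsequence converges in $C^2_{\rm loc}$ to a bounded solution $\bar u$ with bounded gradient, for which $q=\bar u(\cdot+e)-\bar u$ attains its maximum $m$ at $0$.

By (4) and the Lipschitz continuity of $G$, we have $a\cdot D^2q+b\cdot Dq=0$ with $\tau I\le a\le(1+\tau)I$ and $b$ bounded. The strong maximum principle, which needs no regularity of the coefficients, gives $q\equiv m$. Then $\bar u(ke)=\bar u(0)+km$ for all integers $k$, so $m=0$. Hence $u(y+e)\le u(y)$ for all $y$ and $e$, and $u$ is constant. ∎

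**Lemma 2.** *Let $H$ be concave and elliptic. Every $C^2$ solution of $H(D^2w)=0$ on $\Omega$ with $|D^2w(y)|\le C|y|^\alpha$ has $D^2w\equiv0$.*

*Proof.* Suppose first that $\Omega=\mathbb R^n_+$. By ellipticity, the quotients $(w(\cdot+he_n)-w)/h$, $h>0$, satisfy the two inequalities in (K) classically. So (K) applies to their limit $q=\partial_nw$, which vanishes on $\{y_n=0\}$. Since $Dq(0)=0$,
$$|q(y)|\le CR^{\alpha-\beta}|y|^{1+\beta}\qquad\text{for all }R>|y| .$$
Letting $R\to\infty$ gives $\partial_nw\equiv0$. Thus $w$ extends, independently of $y_n$, to a solution on $\mathbb R^n$ with the same growth bound.

On $\mathbb R^n$, (EK) gives $[D^2w]_{\beta;B_{R/2}}\le CR^{\alpha-\beta}\to0$. Hence $D^2w\equiv D^2w(0)=0$. ∎

## 4. From $C^0$ to $C^{2,\alpha}$

The next estimate needs no assumption on the curvature of $g$ or on the signs of $h_g$ and $\psi$.

**Proposition 3.** *If $v\in C^{2,\alpha}(M)$ solves (2) and $\|v\|_{C^0}+\|\phi\|_{C^1}+\|\psi\|_{C^2}\le N$, then*
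$$\|v\|_{C^{2,\alpha}(M)}\le C(M,g,t,f,\Gamma,\alpha,N).$$

*Proof.* Fix finitely many charts onto $B_2$ or $B_2^+$ such that the parts $\{|x|<1\}$ cover $M$. Choose the boundary charts so that $\partial_n=-\nu$ on $\{x_n=0\}$. Define $\|v\|_{C^{2,\alpha}}$ as the largest of $\sup|D^kv|$, $k\le2$, and $[D^2v]_\alpha$ over the parts $\{|x|<1\}$. Using the whole charts gives an equivalent norm.

Suppose the claim fails. Then there are solutions $v_j$, with data $\phi_j,\psi_j$ and the same bound $N$, such that
$$K_j^{2+\alpha}:=\|v_j\|_{C^{2,\alpha}}\to\infty .$$
We pass to subsequences without comment. All constants are independent of $j$.

**The scale.** The interpolation inequality $\|v\|_{C^k}\le C\|v\|_{C^0}^{1-k/(2+\alpha)}\|v\|_{C^{2,\alpha}}^{k/(2+\alpha)}$ gives $|D^kv_j|\le CK_j^k$ for $k\le 2$. So for large $j$ the norm is given by the Hölder seminorm. In one chart there are then points $x_j\ne x_j'$ in $\{|x|<1\}$ with
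$$|D^2v_j(x_j)-D^2v_j(x_j')|\ge\tfrac12K_j^{2+\alpha}r_j^\alpha,\qquad r_j=|x_j-x_j'| .$$
The left side is at most $CK_j^2$. Therefore $\delta_j:=K_jr_j$ satisfies $r_j\le\delta_j\le C$, and $r_j\to0$.

If $\operatorname{dist}(x_j,\partial M)/r_j\to\infty$, move the origin to $x_j$ and let $\Omega=\mathbb R^n$. Otherwise we may assume this ratio is bounded; then move the origin to the projection of $x_j$ onto $\{x_n=0\}$ and let $\Omega=\mathbb R^n_+$. Arrange $g(0)=I$ by a linear change of coordinates, which is uniformly bounded together with its inverse. In the half-space case we change only the tangential coordinates, since $\partial_n$ is already a unit normal.

Put $u_j(y)=v_j(r_jy)$. The domains of the $u_j$ exhaust $\Omega$, and for two bounded sequences $y_j,y_j'$ we have
$$\begin{gathered}|D^ku_j|\le C\delta_j^k\quad(k\le2),\qquad [D^2u_j]_\alpha\le C\delta_j^{2+\alpha},\\ |D^2u_j(y_j)-D^2u_j(y_j')|\ge C^{-1}\delta_j^{2+\alpha}.\end{gathered} \tag{5}$$

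**The rescaled problem.** The columns of $\sigma(x)=g(x)^{-1/2}=I+O(|x|)$ form an orthonormal frame. In this frame
$$W[v]=Q(\sigma D^2v\,\sigma,\ \sigma Dv)+\sum_k b^k(x)\,\partial_kv+S(x).$$
The matrices $b^k$ and $S$ come from the Christoffel symbols and from $A^t_g$, and they are bounded in $C^1$.

Multiply the equation in (2) by $r_j^2$. By homogeneity, (3), and the identity $Q(r^2X,r\xi)=r^2Q(X,\xi)$,
$$G\big(Q(D^2u_j,Du_j)+Z_j,\ p_j\big)=0, \tag{6}$$
where $p_j=r_j^2\phi_je^{2u_j}$ and
$$Z_j=\big[Q(\sigma D^2u_j\,\sigma,\sigma Du_j)-Q(D^2u_j,Du_j)\big]+r_j\sum_kb^k\partial_ku_j+r_j^2S .$$
Here and below, the coefficients and data are evaluated at $r_jy$, and $O(\cdot)$ is uniform for $y$ in bounded sets.

By (5), the bracket is $O(r_j\delta_j^2)$. The other terms of $Z_j$, and $p_j$, are $O(r_j)$ and have gradients $O(r_j\delta_j^2)$. Consequently
$$|Z_j|+|p_j|=O(r_j),\qquad |Z_j-Z_j(0)|+|p_j-p_j(0)|=O(\delta_j^3). \tag{7}$$
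In the half-space case the boundary condition reads $\partial_nu_j=r_j(h_g-\psi_je^{u_j})$. Writing $D_T$ for tangential derivatives, we get from (5)
$$\partial_nu_j=O(r_j),\qquad D_T^2(\partial_nu_j)=O(\delta_j^3)\qquad\text{on }\{y_n=0\}. \tag{8}$$

**Case 1: $\delta_j\to\delta>0$.** By (5), $u_j\to u$ in $C^2_{\rm loc}(\Omega)$, where $\|u\|_{C^{2,\alpha}(\Omega)}<\infty$ and $D^2u$ is not constant. By (6), (7) and (8), $u$ is a solution of $G(Q(D^2u,Du),0)=0$. This contradicts Lemma 1.

**Case 2: $\delta_j\to0$.** Put $\varepsilon_j=\delta_j^{2+\alpha}$, so that $\delta_j^3/\varepsilon_j\to0$. Let $P_j$ be the second-order Taylor polynomial of $u_j$ at $0$, and set
$$w_j=\frac{u_j-P_j}{\varepsilon_j}.$$
These functions vanish to second order at $0$, and $[D^2w_j]_\alpha\le C$. So $w_j\to w$ in $C^2_{\rm loc}(\Omega)$, with $|D^2w(y)|\le C|y|^\alpha$. By (5), $D^2w$ is not constant.

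Freeze everything in (6) except the Hessian, and define
$$H_j(X)=\varepsilon_j^{-1}\,G\Big(Q\big(D^2u_j(0)+\varepsilon_jX,\ Du_j(0)\big)+Z_j(0),\ p_j(0)\Big).$$
By (4), the $H_j$ are concave and elliptic, hence uniformly Lipschitz. By (6), $H_j(0)=0$. So they converge locally uniformly to a concave elliptic $H$.

We have $Du_j=O(\delta_j)$ and $Du_j-Du_j(0)=O(\delta_j^2)$. Freezing the gradient therefore changes $Q$ by $O(\delta_j^3)$. Since $G$ is Lipschitz, (6) and (7) give $H_j(D^2w_j)=O(\delta_j^3/\varepsilon_j)$. Hence $H(D^2w)=0$.

In the half-space case, the restriction of $\partial_nP_j$ to $\{y_n=0\}$ is the first-order Taylor polynomial of the restriction of $\partial_nu_j$. So (8) gives $\partial_nw_j=O(\delta_j^3/\varepsilon_j)$ there, and $\partial_nw=0$ on $\{y_n=0\}$.

For either choice of $\Omega$, the function $w$ contradicts Lemma 2. ∎

## 5. Proof of the theorem

We use one elementary observation repeatedly.

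$(*)$ *Suppose $w\in C^2(M)$ attains its maximum at $x$, and either $x\notin\partial M$ or $w_\nu(x)\le0$. Then $\nabla w(x)=0$ and $\nabla^2w(x)\le0$.*

Indeed, at a boundary maximum $w_\nu\ge0$ and the tangential gradient vanishes, so $\nabla w(x)=0$. Taylor's formula then gives $\nabla^2w(e,e)\le0$ for inward vectors $e$. The same follows for all $e$ by evenness and continuity.

### Uniqueness

Let $v_1,v_2$ be $C^2$ solutions of (2), and suppose $v_1-v_2$ has a positive maximum at $x$. If $x\in\partial M$, then $(v_1-v_2)_\nu=\psi(e^{v_1}-e^{v_2})\le0$ there. By $(*)$, $W[v_1]\le W[v_2]$ at $x$. Hence $\phi e^{2v_1}\le\phi e^{2v_2}$ at $x$, a contradiction. So $v_1\le v_2$, and by symmetry $v_1=v_2$.

### A path of problems and the $C^0$ bound

For $s\in[0,1]$, let $(2_s)$ be problem (2) with data
$$\phi_s=(1-s)F(W[0])+s\phi>0,\qquad \psi_s=(1-s)h_g+s\psi\le0 .$$
Then $v=0$ solves $(2_0)$. Let $v$ be any solution of $(2_s)$. Fix $\rho\in C^\infty(M)$ with $\rho_\nu=1$ on $\partial M$.

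*Upper bound.* Put $L=\max|h_g|$. Then $(v-L\rho)_\nu\le0$ on $\partial M$. At a maximum point of $v-L\rho$, $(*)$ gives $W[v]\le W[L\rho]\le CI$, so $\phi_se^{2v}\le CF(I)$ there. This bounds $v$ from above on $M$.

*Lower bound.* Since $W[0]\in\mathcal C$, we can fix $\epsilon>0$ with $W[-\epsilon\rho]\in\mathcal C$ on $M$. Let $x$ be a minimum point of $v+\epsilon\rho$.

- If $x\in\partial M$ and $(v+\epsilon\rho)_\nu(x)<0$, then $\psi_se^v<h_g-\epsilon\le-\epsilon$ at $x$, so $|\psi_s|e^v>\epsilon$ there.
- Otherwise $(*)$ applies to $-(v+\epsilon\rho)$. It gives $W[v]\ge W[-\epsilon\rho]$ at $x$, so $\phi_se^{2v}\ge\min_MF(W[-\epsilon\rho])>0$ there.

In both cases $v(x)$ is bounded from below, and hence so is $v$ on $M$.

By Proposition 3, all $C^{2,\alpha}$ solutions of $(2_s)$, $0\le s\le1$, now satisfy
$$\|v\|_{C^{2,\alpha}(M)}\le C. \tag{9}$$
In particular, for some $c>0$, $W[v]$ takes values in the compact set $\{A\in\overline{\mathcal C}:|A|\le C,\ F(A)\ge c\}$. This set lies in $\mathcal C$, because $F=0$ on $\partial\mathcal C$.

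### Existence

Let $J$ be the set of $s\in[0,1]$ for which $(2_s)$ has a $C^{2,\alpha}$ solution. It contains $0$. It is closed by (9), the remark after (9), and the Arzelà–Ascoli theorem.

To see that $J$ is open, consider the map
$$(s,v)\mapsto\big(F(W[v])-\phi_se^{2v},\ v_\nu+h_g-\psi_se^v\big)\in C^\alpha(M)\times C^{1,\alpha}(\partial M).$$
Since $F$ is $C^2$, this map is $C^1$ on the open set of $v\in C^{2,\alpha}(M)$ with $W[v]\in\mathcal C$. Its derivative in $v$ has the form
$$w\mapsto\big(a\cdot\nabla^2w+b\cdot\nabla w-2\phi_se^{2v}w,\ \ w_\nu-\psi_se^vw\big),$$
with $a,b\in C^\alpha$ and $a$ positive definite.

Since $\phi_s>0$ and $\psi_s\le0$, $(*)$ shows that no element $w$ of the kernel has a positive maximum. The same holds for $-w$, so the kernel is trivial. By the Fredholm alternative the derivative is invertible, and the implicit function theorem shows that $J$ is open. Hence $1\in J$.

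### The $C^{4,\alpha_0}$ bound

This is the usual linear bootstrap. In a boundary chart, (2) has the form
$$\mathcal F(x,v,Dv,D^2v)=0,\qquad \partial_nv=h_g-\psi e^v\ \text{ on }\{x_n=0\}.$$
By (9) and the remark after it, $\mathcal F$ is $C^{2,\alpha_0}$ and uniformly elliptic on a fixed neighbourhood of the values of $(x,v,Dv,D^2v)$.

Suppose $v$ is bounded in $C^{m,\gamma}$, where $m\in\{2,3\}$ and $0<\gamma\le\alpha_0$. Its tangential difference quotients solve linear elliptic equations with coefficients and right sides bounded in $C^{m-2,\gamma}$. Their Neumann data are bounded in $C^{m-1,\gamma}$. The local Schauder estimates therefore bound $\partial_iv$ in $C^{m,\gamma}$ for $i<n$.

Solving $\mathcal F=0$ for $\partial_n^2v$ by the implicit function theorem bounds $\partial_n^2v$ in $C^{m-1,\gamma}$. In interior charts we take difference quotients in all directions. So $v$ is bounded in $C^{m+1,\gamma}(M)$.

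Start from (9) and apply this with $(m,\gamma)=(2,\alpha)$, then $(2,\alpha_0)$, then $(3,\alpha_0)$. We obtain $\|v\|_{C^{4,\alpha_0}(M)}\le C$, with the stated dependence. ∎
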